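\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Optimal Enumeration of Preferred Extensions\\ in Almost Oriented Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a digraph with $n$ vertices, $r$ of which lie on $2$-cycles, has at most $3^{(n+r)/6}$ preferred extensions, and that they can be listed in time $O^*(3^{(n+r)/6})$. The same holds for maximal semikernels. This matches the lower bound of Gaspers and Li (MFCS 2019) for every ratio $r/n$ and improves their upper bound for every ratio below $1$. For oriented graphs, the base drops from $1.2321$ to the optimal $3^{1/6}\approx1.2009$. The algorithm branches on the attackers of a vertex chosen by an averaging argument, and exploits the constraints that admissibility leaves in each branch.
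\end{abstract}

\section{Introduction}

An \emph{argumentation framework} \cite{Dung} is a digraph whose vertices are arguments and whose arcs $u\to v$ are attacks. A vertex set $S$ is \emph{admissible} if it spans no arc and attacks every vertex that attacks it. The inclusion-wise maximal admissible sets are the \emph{preferred extensions}. After all arcs are reversed, the admissible sets become the \emph{semikernels} of Neumann-Lara \cite{NL}.

\head{Motivation}
The largest possible number of extensions limits both what a semantics can express and how fast its extensions can be listed. Using the theorem of Moon and Moser \cite{MM}, Baumann and Strass \cite{BS} and Dunne et al.\ \cite{DDLW} showed that this number is $\Theta(3^{n/3})$ for stable and for preferred extensions, respectively. Ulbricht \cite{Ulbricht} settled the question for complete extensions.

The examples attaining $3^{n/3}$ consist entirely of mutual attacks. Gaspers and Li \cite{GL} therefore studied the \emph{resolution order} $r(G)$, which counts the vertices of $G$ on $2$-cycles. With $\rho=r(G)/n$, they combined three algorithms to obtain the running time
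\[
O^*\bigl(\min\{1.5180^{\rho}\,1.2321^{1-\rho},\ 1.4822^{\rho}\,1.2929^{1-\rho},\ 1.4423\}^{\,n}\bigr),
\]
and they constructed digraphs with $\Omega(3^{(n+r(G))/6})$ preferred extensions. To our knowledge these are the best previous bounds. They meet only at $\rho=1$.

\head{Our results}
We close the gap over the whole range.

\begin{theorem}\label{thm:main}
A digraph $G$ on $n$ vertices has at most $3^{(n+r(G))/6}$ preferred extensions, and they can be enumerated in time $O^*(3^{(n+r(G))/6})$.
\end{theorem}

Here $O^*$ suppresses polynomial factors. From \cite{GL} we take the translation to oriented graphs, the rules for sinks and sources, and the procedure for merging the outputs of branches. Branching on an in-neighborhood also appears there, and is the directed form of the step in Wood's proof of the Moon--Moser theorem \cite{Wood}.

We add two main ingredients. First, a branch usually contains two vertices that cannot both be attacked, and we quantify how much this saves. Second, an averaging identity finds a vertex where these savings are enough.

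\head{Interpretation of results}
The running time is optimal up to a polynomial factor, since the output can be that large. The bases of the exponentials compare as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$\rho$&0&0.25&0.5&0.75&1\\
\midrule
Upper bound of \cite{GL}&1.232&1.298&1.368&1.432&1.442\\
Theorem \ref{thm:main} (tight)&1.201&1.257&1.316&1.378&1.442\\
\bottomrule
\end{tabular}
\end{center}

\head{Outline}
Section \ref{sec:covers} sets up the accounting for branches. Section \ref{sec:alg} gives the algorithm for oriented graphs, and Section \ref{sec:bounds} deduces Theorem \ref{thm:main}. The case analyses are in the two appendices.

\head{Notation}
An \emph{oriented graph} has no loops and no $2$-cycles. We write $N^-(v)$ and $N^+(v)$ for the sets of in- and out-neighbors of $v$, and $N(v)$ for their union. Their sizes are $d^-(v)$, $d^+(v)$ and $d(v)$. Square brackets, as in $N[v]$, add $v$ itself. The \emph{type} of $v$ is $(d^-(v),d^+(v))$. We write $u\sim v$ for adjacency and $|H|$ for the number of vertices of $H$. A \emph{square} is a weakly connected component that is a directed $4$-cycle. Throughout,
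\[
\lambda=3^{-1/6}\approx0.83268,\qquad [e_1,\dots,e_k]=\lambda^{e_1}+\dots+\lambda^{e_k}.
\]

\section{Covers of Admissible Sets}\label{sec:covers}

Let $\cF$ be a family of admissible sets of an oriented graph $H$. A \emph{piece} $(H',D)$ consists of an induced subgraph $H'$ and an acyclic set $D\subseteq V(H)\setminus V(H')$ with no arc from $D$ to $H'$. Its weight is $\lambda^{|H|-|H'|}$. A collection of pieces \emph{covers} $\cF$ if each $S\in\cF$ lies in $V(H')\cup D$ for one of them. The \emph{cost} of $\cF$ is the least total weight of a cover. It is at most $1$, and it is subadditive in $\cF$.

\subsection{Deleting vertices}

A vertex is \emph{excluded} if it lies in no member of $\cF$. We may \emph{delete} an excluded vertex. We may also delete a sink, by adding it to the set $D$ of every piece. In both cases the members of $\cF$ restrict to admissible sets of the smaller graph, and they attack the same remaining vertices as before. Each deletion contributes a factor $\lambda$ to the cost.

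A vertex $u$ is \emph{free} for $S$ if $S$ does not attack it. By admissibility, $S$ then misses $N(u)$. Hence $N[u]$ can be deleted if $u$ is free for every member of $\cF$, for example if $u$ is a source. \emph{Splitting on $x$} means treating the cases $x\notin S$ and $x\in S$ separately.

\subsection{Clauses and pairs}

A \emph{clause} is a set that meets every member of $\cF$. A clause of size at most $1$ gives cost at most $\lambda$. Deleting excluded vertices only shrinks a clause, and deleting a sink outside it does not affect it.

A \emph{pair} is a set of two vertices such that every member of $\cF$ leaves at least one of them free. A clause of size $2$ is a pair. A set $\{u,w\}$ is \emph{tight} if $u\to w$ and $d^-(w)=1$; such a set is always a pair. Put
\begin{align*}
\alpha&=[4,4]\approx0.96150,&\beta&=[3,6]\approx0.91068,\\
\nu&=[4,5]\approx0.88106,&\theta&=\lambda^5+\lambda^7(1+\beta)\approx0.93064.
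\end{align*}

\begin{lemma}\label{lem:pair}
Let $P$ be a pair for $\cF$. The cost of $\cF$ is at most
\begin{itemize}
\item[(a)] $\alpha$;
\item[(b)] $\nu$, if the vertices of $P$ are not adjacent;
\item[(c)] $\beta$, if $P$ is not tight, and $\nu$ if in addition some clause of size $2$ is disjoint from $P$;
\item[(d)] $\theta$, unless $P$ is an arc of a square.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:pair}. In particular, any vertex of degree at most $2$ gives cost at most $\alpha$.

\begin{lemma}\label{lem:square}
If $\cF$ has a pair, then either its cost is at most $\theta$, or a single square contains all pairs, as arcs, and all vertices of degree at most $2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pair}(d) we may assume that each pair is an arc of a square. An admissible set misses two opposite vertices of a square, so a square can be deleted at cost $[4,4]=\alpha$. A pair or a vertex of degree at most $2$ outside it then gives $\alpha^2<\theta$.
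\end{proof}

\section{Enumeration Algorithm for Oriented Graphs}\label{sec:alg}

\subsection{Overview}

An arc $a\to b$ is \emph{redundant} if $N^+(b)\subseteq N(a)$. Removing it keeps every admissible set $S$ admissible: if $b$ attacks a member of $S$, then $a\notin S$, so $S$ attacks $b$ along another arc.

Call $H$ \emph{reducible} if the family of all its admissible sets has a cover of weight at most $1$ in which every piece has $|H'|<|H|$.

\begin{theorem}\label{thm:branch}
Every nonempty oriented graph without redundant arcs is reducible, and a suitable cover can be found in polynomial time.
\end{theorem}

The algorithm alternates between removing redundant arcs and recursing on such covers.

\subsection{Extra Notation}

Let $L(v)=H-N[v]$. For an arc $u\to v$, let $C(u,v)=N^-(u)\setminus N(v)$. An admissible set meets $C(u,v)$ whenever it attacks $u$ and leaves $v$ free, in particular whenever it contains $v$. If $C(u,v)=\{s\}$, we say that $v$ \emph{forces} $s$ via $u$. Finally, put
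\[
\sigma(v)=\sum_{u\in N^-[v]}\frac1{d^+(u)+1}\;-\;1 .
\]
Each $u$ occurs in $d^+(u)+1$ of these sums, so $\sum_v\sigma(v)=0$.

\subsection{Branching Rules}

In this subsection $H$ is nonempty, has no redundant arc, and is not reducible.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Every vertex has $d^-\ge2$, $d^+\ge1$ and $d\le8$, and no set $C(u,v)$ is empty.
\item[(ii)] If $d(v)=8$, then $v$ forces nothing and $L(v)$ has no sink.
\item[(iii)] If $s$ is forced, or has an in-neighbor of out-degree $1$, then $d(s)\le5$.
\item[(iv)] If $s$ is forced via a vertex of in-degree $2$, then $d(s)\le4$. If equality holds, $L(s)$ has no sink or source.
\end{itemize}
\end{lemma}
\begin{proof}
Sinks and sources can be deleted, and so can $v$ if $C(u,v)=\emptyset$. A vertex of in-degree $1$ gives a pair. If $d(v)\ge9$ or (ii) fails, splitting on $v$ gives $[1,10]<1$. If (iii) fails, splitting on $s$ gives $[2,7]<1$. In (iv), the case $s\notin S$ deletes two vertices and leaves a vertex of in-degree $1$. A failure of (iv) therefore gives $\lambda^2\alpha+\lambda^6=1$.
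\end{proof}

The remaining rules branch on the in-neighbors of one vertex. They yield the following three lemmas, proved in Appendix \ref{app:cases}.

\begin{lemma}\label{lem:two}
If $d^-(v)=2$, then $d^+(v)\le2$ and $\sigma(v)\ge0$.
\end{lemma}

\begin{lemma}\label{lem:three}
If $d^-(v)\ge3$, then $\sigma(v)\ge0$, with strict inequality when $d^+(v)=2$.
\end{lemma}

\begin{lemma}\label{lem:regular}
No component of $H$ has all its vertices of type $(2,2)$, or all of type $(3,3)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Suppose $H$ is not reducible. Since $\sum_v\sigma(v)=0$, Lemmas \ref{lem:two} and \ref{lem:three} give $\sigma(v)=0$ for all $v$. They also show that all out-degrees are at most $5$, and that every vertex of out-degree $2$ has type $(2,2)$.

The in-neighbors of a vertex of type $(2,2)$ have out-degrees $2,2$ or $1,5$. In the second case they are not adjacent, as no arc is redundant. The first is then a sink in $L(z)$, where $z$ is the second, contrary to Lemma \ref{lem:basic}(ii). So the vertices of type $(2,2)$ receive arcs only from each other, and by counting arcs they form a union of components. By Lemma \ref{lem:regular} there are none.

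A vertex of type $(3,4)$ has $\sigma\ne0$, because between one and four terms of its sum equal $1/5$. The in-neighbors of a vertex of type $(3,5)$ have out-degree at least $3$, by the previous paragraph and Lemma \ref{lem:basic}(iii), which gives $\sigma<0$. Thus $d^+\le d^-$ at every vertex, so equality holds throughout and only the types $(3,3)$ and $(4,4)$ occur.

If $v$ has type $(4,4)$, so do its in-neighbors, since $\sigma(v)=0$. Some vertex of $N^-[v]$ is free for each admissible set, which gives weight $5\lambda^9<1$. Hence all vertices have type $(3,3)$, contrary to Lemma \ref{lem:regular}.

Each step, here and in Appendix \ref{app:cases}, inspects a bounded neighborhood and either establishes a structural property or builds a cover. The covers use boundedly many calls to the polynomial-time constructions of Appendix \ref{app:pair}. Following the proof therefore finds a cover in polynomial time.
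\end{proof}

\subsection{Running Time Analysis}

We use two facts from \cite{GL}.

\begin{lemma}[\cite{GL}]\label{lem:GL}
\begin{itemize}
\item[(i)] An acyclic vertex set has a unique maximal admissible subset, computable in polynomial time.
\item[(ii)] Given vertex sets $U_1,\dots,U_c$ and lists $\mathcal C_i$ of maximal admissible subsets of $U_i$, the maximal members of $\bigcup_i\mathcal C_i$ can be computed in time $O^*(c\sum_i|\mathcal C_i|)$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:oriented}
Let $G$ be an oriented graph and $U\subseteq V(G)$. Then $U$ has at most $3^{|U|/6}$ maximal admissible subsets, and they can be enumerated in time $O^*(3^{|U|/6})$.
\end{theorem}
\begin{proof}
A state consists of a subgraph $H$ of $G$ and a set $D$ of deferred vertices. It must return the maximal $G$-admissible subsets of $V(H)\cup D$. We start from $(G[U],\emptyset)$ and maintain two invariants.
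\begin{enumerate}
\item If $S\subseteq V(H)\cup D$ is admissible in $G$, then $S\cap V(H)$ is admissible in $H$.
\item If $A$ is acyclic in $H$, then $A\cup D$ has a unique maximal $G$-admissible subset, computable in polynomial time.
\end{enumerate}
If $H$ is empty, the second invariant provides the answer.

If $H$ has a redundant arc, we remove it. This preserves the first invariant. For the second, replace $A$ by its maximal admissible subset in the new graph. No $G$-admissible subset of $A\cup D$ is lost. The new set spans at most one arc of the old graph, so the old invariant applies to it.

Otherwise we take the cover from Theorem \ref{thm:branch} and recurse on $(H',D\cup D')$ for each piece $(H',D')$. Both invariants persist, because $D'$ is acyclic and sends no arc to $H'$. Every admissible subset of $V(H)\cup D$ is contained in the vertex set of some child state. So Lemma \ref{lem:GL}(ii) turns the outputs of the children into the answer.

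Each cover has weight at most $1$, so by induction a state has at most $\lambda^{-|H|}$ leaves below it. The depth and the number of children are polynomial. Hence the total time, including all merging, is polynomial per leaf.
\end{proof}

\section{Bounds on the Number of Preferred Extensions}\label{sec:bounds}

\subsection{Lower Bound}

We recall the construction of \cite{GL}. A triangle of $2$-cycles has three preferred extensions. So does the oriented graph on $\mathbb Z_6$ with arcs $i\to i+1$ and $i\to i+2$. Disjoint unions of these give exactly $3^{(n+r)/6}$ preferred extensions and resolution order $r$ whenever $3\mid r$ and $6\mid n-r$.

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Oriented Translation of \cite{GL} maps $G$ to an oriented graph $G'$ with $n+r(G)+3$ vertices, together with a bijection between their preferred extensions. Both are computable in linear time. Three vertices of $G'$ serve only to eliminate loops and lie in no admissible set. Apply Theorem \ref{thm:oriented} to the set $U$ of the other $n+r(G)$ vertices.
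\end{proof}

\section{Conclusion}

The worst-case number of preferred extensions, and the time needed to list them, grow by a factor $3^{1/3}$ per vertex on a $2$-cycle and $3^{1/6}$ per other vertex. Stable extensions are preferred, and in the extremal examples all preferred extensions are stable. So the same bound is tight for stable extensions, and hence for kernels of digraphs.

\appendix

\section{Detailed Analysis of Pairs}\label{app:pair}

Call $H$ \emph{clean} for a pair if it has no sink, no source and no common neighbor of the pair. A common neighbor is excluded, so if $H$ is not clean the cost is at most $\lambda<\alpha\nu$.

\subsection{Proof of Lemma \ref{lem:pair}}

We use induction on $|H|$ and assume that $H$ is clean for $P=\{u,w\}$. Part (a) follows from (d) and the split of a square. Put $\theta_0=\lambda^4(1+\beta)$, so that $\beta<\theta_0<\theta=\lambda^5+\lambda^3\theta_0$. We also prove:
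\begin{itemize}
\item[(e)] If $P$ is not an arc of a square, then the cost is at most $\theta_0$, or $H-P$ has a sink or a vertex of in-degree at most $1$.
\end{itemize}

\step{Case 1: $u\not\sim w$.}
Let $d(u)\ge d(w)$. Either $u$ is free, or $u\notin S$ and $w$ is free. This gives $[d(u)+1,d(w)+2]\le\nu$ unless $d(w)=2$ and $d(u)\le3$. In that case let $t$ be the in-neighbor of $w$. If $t$ is a source of $H-N[u]$, the first branch also deletes $t$ and $w$, giving $\nu$.

Otherwise use a different split: $w$ is free, or $t\in S$ and $u$ is free. This gives $[3,d(u)+4]$, which is below $\nu$ if $d(u)=3$. If $d(u)=2$, then $u$ has in-degree $1$ in $H-N[w]$. We get $\lambda^3\theta+\lambda^6<\nu$ unless $u$ lies in a square of $H-N[w]$, and then the original split gives $[3,7]<\nu$. This proves (b). From now on $u\to w$.

\step{Case 2: $N^-(u)=\{t\}$.}
Let $X=(N(t)\cup N(w))\setminus\{u\}$. Either $u$ is free, or $t\in S$ and $w$ is free. This gives $[d(u)+1,3+|X|]$, which is at most $\nu$ if $d(u)\ge3$ and $|X|\ge2$, and at most $\beta$ if $|X|\ge3$.

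If $X=\{x\}$, then $w\to x\to t$, and we split on $x$. If $x\notin S$, we delete $x,w,t,u$. If $x\in S$, then $u$ is free and we delete $N[x]\cup N[u]$. This gives $\nu$ unless the four vertices form a square.

There remains $d(u)=|X|=2$. If $d^-(w)=1$, then $u$ is free whenever $S$ meets $X$, and Case 4 applies to the path $t\to u\to w$. Otherwise $w$ has type $(2,1)$; let $w\to x$. If $N(x)\subseteq\{t,w\}$, the first branch above also deletes $x$, giving $\nu$. If not, split on $x$. When $x\notin S$ we delete $x,w,u,t$, and when $x\in S$ we delete $N[x]\cup N[u]$. This gives $\nu$ again.

\step{Case 3: $d^-(u)\ge2$.}
Let $T=N^-(u)$. The bound $[d(u)+1,d(w)+1]$ is at most $\nu$ if $d(w)\ge3$ and $d(u)+d(w)\ge7$, and at most $\beta$ if $d(u)\ge5$. Three situations remain.

\step{3.1: $d^+(u)=d^+(w)=1$.}
Split on the out-neighbor $x$ of $w$. This gives $[3,|N[x]\cup N[u]|]\le\beta$ unless $|T|=2$ and $N(x)\subseteq N(u)$. In that event, if $d(w)=3$, the split into ``$u$ free'' and ``$w$ free'' gives $\nu$, since $x$ is isolated in $H-N[u]$. If $d(w)=2$, Case 4 applies to the path $u\to w\to x$ with $X=T$.

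\smallskip
In the other two situations $d^-(w)=1$. The first branch takes the sets that attack all of $T$; there $u$ is free. In the second branch $u\notin S$, so $w$ is free and $T$ is a pair in $H-N[w]$.

\step{3.2: $u$ has type $(2,2)$ and $w$ has type $(1,1)$.}
If $T$ gives $\nu$, the total is $\lambda^5+\lambda^3\nu<\beta$. By the bounds above we may thus assume that $T$ is an arc $t\to t'$ with $d^-(t)=1$ or $d^-(t')\le2$ in $H-N[w]$. Then $C(t,u)$ or $C(t',u)$ is a clause of size at most $2$ in the first branch. If $T$ is tight, then $|C(t',u)|\le1$ and we get $[6,3]=\beta$. Otherwise we get $\lambda^5\alpha+\lambda^3\beta=\beta$.

\step{3.3: $u$ has type $(2,1)$ and $w$ has type $(1,2)$.}
Let $B=N^+(w)$ and $J=H-P$. The two branch graphs are $J-T$ and $J-B$. If $T$ is not tight in $J-B$, we get $\theta_0$. Otherwise $B$ is a clause in the first branch. We get $\lambda^4(\alpha+\theta)<\theta_0$ unless $B$ lies in a square of $J-T$ and $T$ lies in a square $t\to t'\to s\to s'\to t$ of $J-B$. Then we get $\alpha^2<\theta$. Moreover, no vertex of $B$ attacks $s'$, since otherwise $s'$ would have in-degree $2$ in the first square. So $s'$ has in-degree $1$ in $J$, which proves (e).

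\step{Case 4: a path with two neighbors.}
Here $P$ is an arc of an induced directed path on three vertices, whose outside neighbors form a set $X$ of size $2$. The middle vertex is free whenever $S$ meets $X$. Let $H'$ be $H$ without the path. If $S$ misses $X$, we delete five vertices and reach $H'-X$. Otherwise we reach $H'$ with the clause $X$. Apply (d) and (e) to $X$ in $H'$.
\begin{itemize}
\item If $X$ gives $\theta_0$, the total is $\theta$.
\item If $X$ is an arc of a square, the total is at most $\lambda^7+\lambda^3\alpha<\theta$.
\item Otherwise the total is at most $\lambda^5\alpha+\lambda^3\theta<\theta$.
\end{itemize}
The third vertex of the path has degree at most $2$ in $H-P$, so (e) holds.

\step{The second part of (c).}
For a pair that is not tight we obtained $\nu$, except in the splits $[3,6]$ of Cases 2 and 3.1. Apart from $u$ and $w$, these splits delete only one vertex that is not excluded, namely $t$ or $x$ in the second branch. That vertex is excluded in the first branch. If the additional clause contains it, we get $[4,6]<\nu$. Otherwise the clause persists in both branches and we get $\alpha\beta<\nu$. \qed

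\smallskip
These constructions take polynomial time. The bound $\alpha$ needs at most one recursive call, since $\lambda^5+\lambda^3\alpha<\alpha$. Each other bound needs at most one recursive call besides calls for $\alpha$.

\subsection{Two further bounds}

\begin{lemma}\label{lem:attach}
Let $u\to w$, and let $X$ be the set of all other neighbors of $u$ and $w$.
\begin{itemize}
\item[(i)] If $|X|\le2$, the cost is at most $\alpha$.
\item[(ii)] If $\{u,w\}$ is a pair and all but at most one vertex of $X$ attack $w$, the cost is at most $\lambda^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume that there is no sink and that all in-degrees are at least $2$. Then $N^-(u)=X\subseteq N(w)$, so $w$ is excluded.

(ii) Delete the common neighbors. Now $u$ is a source, or $w$ and then $u$ are sinks.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $u\to w$ be a pair and let $B,C$ be clauses of size $2$, all three disjoint. If some $y\in B$ attacks $w$, the cost is at most $\alpha\nu$. If moreover $B$ is an arc whose head has an in-neighbor in $C$, the cost is at most $\lambda$.
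\end{lemma}
\begin{proof}
Assume that $H$ is clean. Let $\gamma=\beta$ under the extra hypothesis, and $\gamma=\alpha$ otherwise. A branch that deletes vertices of $B\cup C$ only when they are excluded has a further factor $\gamma$. The bound $\lambda^4\gamma+\lambda^5\alpha$ is enough for both claims.

When $w$ is free, $B$ shrinks to at most one vertex. So if $d(u)\ge3$, the split into ``$u$ free'' and ``$w$ free'' gives this bound. Otherwise let $t$ be the in-neighbor of $u$. The split of Case 2 gives $[3,k]$ with $k\ge5$.
\begin{itemize}
\item If $t\in C$, the clauses improve it to $\lambda^4\alpha+\lambda^6<\lambda$.
\item If $t\in B$, then $y\in S$ in the first branch and $C$ persists in both, giving $\alpha[4,5]$. Under the extra hypothesis $y$ has an in-neighbor other than $t$, giving $\alpha[5,5]<\lambda$.
\item Otherwise we get $\alpha[3,k+1]$, which is below $\lambda$ if $k\ge6$. If $k=5$, use the last paragraph of Case 2. Its two splits give $\alpha[4,6]<\lambda$ and $\lambda^4\gamma+\lambda^5\alpha$.\qedhere
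\end{itemize}
\end{proof}

\section{Detailed Case Analysis of the Branching Rules}\label{app:cases}

Throughout, $H$ has no redundant arc and is not reducible.

\subsection{Branching at a vertex}

To \emph{branch at $v$}, order $N^-(v)$ and choose a \emph{test set} $W_u\subseteq N^-(u)$ for each $u\in N^-(v)$. Unless stated otherwise $W_u=\emptyset$, and then $u$ is \emph{plain}. An admissible set $S$ goes to the branch of the first $u$ such that $u$ is free and $S$ attacks all of $W_u$. Every $u\in S$ meets this condition. So in branch $u$ we delete $N[u]$ and all earlier in-neighbors. If no $u$ qualifies, then $v$ is free; this is branch $v$, where we delete $N[v]$. The following facts are immediate.
\begin{itemize}
\item If $w\in W_u$, then $C(w,u)$ is a clause in branch $u$.
\item If $u$ is plain, then $N^-(u)$ is a clause in all later branches.
\item If $|W_u|=2$, then $W_u$ is a pair in each later branch where its two vertices remain and the rest of $N^-(u)$ is excluded.
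\end{itemize}

The \emph{exponent} $e$ of a branch is a number of vertices that it deletes. We write ``$\gamma$ on $u$'' if branch $u$ costs at most $\gamma\lambda^e$. This saves $(1-\gamma)\lambda^e$. The savings, in units of $10^{-4}$ and rounded down, are:
\begin{center}\small
\begin{tabular}{crrrrrr}
\toprule
$\gamma$&$e=5$&6&7&8&9&10\\
\midrule
$\alpha$&154.1&128.3&106.8&88.9&74.0&61.6\\
$\theta$&277.6&231.1&192.5&160.2&133.4&111.1\\
$\beta$&357.5&297.7&247.9&206.4&171.8&143.1\\
$\nu$&476.1&396.4&330.1&274.8&228.8&190.5\\
$\alpha\nu$&611.9&509.5&424.2&353.2&294.1&244.9\\
$\lambda$&669.7&557.7&464.4&386.7&322.0&268.1\\
\bottomrule
\end{tabular}
\end{center}
Savings \emph{suffice} if they bring the weight down to $1$ or less, which is a contradiction. The excess over $1$ of the relevant vectors, in the same units and rounded up, is:
\begin{center}\small
\begin{tabular}{lr@{\qquad}lr@{\qquad}lr@{\qquad}lr}
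\toprule
$[5,6,7]$&113&$[7,7,7,8]$&639&$[7,7,8,8]$&174&$[6,6,9,10]$&194\\
$[5,5,8]$&318&$[6,7,8,8]$&732&$[7,7,7,9]$&252&$[6,7,7,10]$&488\\
$[5,6,6]$&670&$[6,7,7,9]$&810&$[6,8,8,8]$&267&$[6,7,8,10]$&23\\
$[5,5,7]$&782&$[6,6,9,9]$&516&$[6,7,8,9]$&345&$[6,7,7,11]$&219\\
\bottomrule
\end{tabular}
\end{center}
Raising entries of a listed vector gives, up to order, a listed vector or one of weight at most $1$.

\subsection{In-degree 2}

\begin{lemma}\label{lem:tri}
If $N^-(v)=\{a,b\}$, $N^-(b)=\{a,s\}$ and $d^+(v)\ge2$, then $a$ and $v$ have type $(2,2)$ and $s$ has type $(2,1)$.
\end{lemma}
\begin{proof}
We have $d(a),d(b)\ge4$, and $v$ forces $s$. By Lemma \ref{lem:basic}(iv), $d(s)\le4$, and equality implies $a\not\sim s$ and $|N[s]\cup N[v]|\ge8$. Branch at $v$ in the order $a,b$, testing $b$ with $\{s\}$. In branch $v$ the vertex $s$ is free, so we delete $N[s]\cup N[v]$.

Suppose $d^+(s)=1$. Then $s$ is a sink of $L(a)$. If $d(s)=4$, we get $[6,5,8]<1$. If $d(s)=3$, we get $[d(a)+2,5,d(v)+2]$ with $\alpha$ on $b$, which suffices unless $d(a)=d(v)=4$.

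Suppose $s$ has type $(2,2)$. We get $[5,5,8]$, and may assume that $a$ and $b$ have type $(2,2)$. The clause $N^-(a)$ gives $\alpha$ on $b$ and $v$, and $\theta$ on $b$ would suffice. So $N^-(a)$ lies in a square of $L(b)$. The other two vertices of this square form an arc of $L(a)$ whose further neighbors lie in the two-element set $N(b)\setminus N[a]$. Lemma \ref{lem:attach}(i) gives $\alpha$ on $a$, which suffices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $N^-(v)=\{a,b\}$.

\step{Step 1: the configurations with $d^+(v)\ge3$.}
If $d^+(a)=d^+(b)=1$, splitting on $v$ gives $[3,6]$. So let $d^+(a)\ge2$ and $b\not\to a$, and use the order $a,b$. There are three possibilities.
\begin{enumerate}
\item[(1)] $a\not\sim b$ and $d^+(b)\ge2$. Take $d(a)\ge d(b)\ge4$. We get $[d(a)+1,d(b)+2,d(v)+1]$.
\item[(2)] $d^+(b)=1$. Then $b$ is a sink of $L(a)$. We get $[d(a)+2,d(b)+2,d(v)+1]$.
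\item[(3)] $a\to b$. Then $d^+(b)\ge2$, and $d^-(b)\ge3$ by Lemma \ref{lem:tri}. We get $[d(a)+1,d(b)+1,d(v)+1]$.
\end{enumerate}
Each vector has entries at least $5,6,6$ in some order. If a $5$ occurs, then $a$ has type $(2,2)$, giving $\alpha$ on $b$ and $v$, or $b$ has type $(2,1)$, giving $\alpha$ on $v$. This suffices unless all degrees are minimal. So $v$ has type $(2,3)$, $a$ has type $(2,2)$, and $b$ has type $(2,2)$, $(2,1)$ or $(3,2)$, respectively. Steps 3 and 4 rule these out.

\step{Step 2: the configuration with $\sigma(v)<0$.}
Assume the first assertion of the lemma, so that $d^+\ge3$ implies $d^-\ge3$. If $d^+(v)=1$, the in-neighbors have out-degrees at least $3$ and $4$, giving $[7,8,4]<1$. So $v$ has type $(2,2)$, and we may take $d^+(a)\ge2$ and $d^+(b)\ge3$.

If $a\not\sim b$, the order $b,a$ gives $[7,d(a)+2,5]$, with $\alpha$ on $v$ when $d(a)=4$. This suffices. If $a\sim b$ and $d(a)\ge5$, only $[6,7,5]$ needs attention. There both in-degrees are $3$, so the head of the arc between $a$ and $b$ gives $\alpha$ on $v$, which suffices. By Lemma \ref{lem:tri} we are left with:
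\begin{enumerate}
\item[(4)] $a$ and $v$ have type $(2,2)$, $a\to b$, and $d(b)\in\{6,7\}$. We get $[5,7,5]$ or $[5,8,5]$.
\end{enumerate}

\step{Step 3: reductions common to (1)--(4).}
Use the order $a,b$. Put $T=N^-(a)$, $Y=N^-(b)\setminus\{a\}$ and $X=N^+(v)$. The clause $T$ is an arc $t\to t'$, since $\nu$ on $b$ and $v$ would suffice.

Suppose $v$ forces some $z$. Then $\lambda$ on $v$ and $\alpha$ on $b$ suffice, except for $[5,7,5]$. There, if $z\notin T$, the clause $T$ gives $\lambda\alpha$ on $v$. If $z\in T$, then $d(z)\ge4$. So $z\sim b$, giving $\lambda$ on $b$, or $z$ has a neighbor outside $N(v)$, giving $\lambda^2$ on $v$. Each of these suffices, so $v$ forces nothing.

Suppose $C(t,a)$ and $C(t',a)$ both have size at least $3$. Then $d(t)\ge5$ and $d(t')\ge6$. Branching at $a$ gives $[6,7,5]$, with $\alpha$ on $t$ because $v$ has in-degree at most $1$ in $L(t)$. This suffices.

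So from now on we test $a$ with $T$, which gives $\alpha$ on $a$. The set $T$ is still a pair in branch $v$. The set $Z=C(t',a)$ has at least two elements, since $\lambda$ on $a$ would suffice.

Suppose $T$ meets $N(b)$. Testing $b$ with $\{a\}$ gives $\lambda$ on $b$, which suffices except for $[5,7,5]$. There $\theta$ on $a$ would suffice, so $L(a)$ has a square. Branch $b$ deletes all of $N[a]$, and $N(b)$ contains at most three vertices of the square. The rest of the square gives a further deletion or a vertex of degree at most $2$. So we have $\lambda\alpha$ on $b$, which suffices. Hence $T\cap N(b)=\emptyset$.

Keep $b$ plain. Now $T$ is also a pair in branch $b$, and $\alpha$ on all three branches settles $[5,8,5]$. In the other cases $|Y|=2$ and $|X|\le3$. If $T\cup Y$ were a square of $L(v)$, then $Z\subseteq X$, and Lemma \ref{lem:attach}(ii) would give $\lambda^2$ on $b$, which suffices. So Lemma \ref{lem:square} gives $\theta$ on $v$.

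\step{Step 4: configurations (1)--(3).}
With $\beta$ on $b$ we would save at least $682$. So $T$ is tight in branch $b$, and $Z\subseteq N(b)\setminus N[a]$. This set has at most one vertex outside $Y$, so $Z$ meets $Y$. Thus $T$ is not tight in $L(v)$, and the clause $Y$ gives $\nu$ on $v$. We save at least $678$, which suffices.

\step{Step 5: configuration (4) with $d(b)=6$.}
Here $|X|=2$. If $Z=X$, then $T$ is not tight in $L(b)$, because $b\to v$ is not redundant; so we have $\beta$ on $b$. If $Z\ne X$, then $T$ is not tight in $L(v)$, and we have $\nu$ on $v$. In both cases $\theta$ on $a$ would suffice. So $L(a)$ has a square $Q$ as in Lemma \ref{lem:square}. Its outside neighbors lie in $T\cup\{b,v\}$.

Suppose $Z=X$. Then $Q=X\cup\{q,q'\}$. In branch $v$, distinguish whether $t$ or $t'$ is free. Both cases delete $t,t',q,q'$. If $t$ or $t'$ has a further neighbor in $L(v)$, we get $\nu$ on $v$, which suffices.

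Otherwise $T\cup(Q\setminus N(b))$ is a union of components of $L(b)$. We claim $\lambda$ on $b$, which suffices. We may assume that $L(b)$ is clean for $T$. Then $t$ has an in-neighbor and $t'$ has an out-neighbor. These are distinct and outside $X$, so they are $q$ and $q'$. A vertex of $X$ also remains. Whichever of $t,t'$ is free, we delete at least five vertices, and $[5,5]<\lambda$.

Suppose $Z\ne X$. Now $\theta$ on $b$ would suffice, so $L(b)$ has a square $t\to t'\to p\to p'\to t$ containing all its vertices of degree at most $2$. Hence $Q\subseteq N(b)\cup\{p,p'\}$. If $p,p'\notin Q$, then $Q=N(b)\setminus\{a,v\}$ and $p$ has degree $1$ in $L(a)$, contrary to the choice of $Q$. So $p,p'\in Q$. The second in-neighbor of $p'$ must then be $v$, and $N^+(p)=\{p'\}$. An arc $v\to p$ would be redundant, so $p$ is a sink of $L(v)$. This gives $\lambda$ on $v$, which suffices.
\end{proof}

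\subsection{In-degree 3}

Let $v$ be a vertex of in-degree $3$ that violates Lemma \ref{lem:three}. Put $R=N^-(v)$, $X=N^+(v)$, and $C_u=N^-(u)\setminus R$ for $u\in R$.

No vertex of $N^-[v]$ has out-degree $1$; for in-neighbors this uses Lemma \ref{lem:basic}(iii). If $\sigma(v)<0$, the sorted out-degrees in $N^-[v]$ are at least $(3,3,3,4)$ or at least $(2,3,4,4)$. Otherwise $d^+(v)=2$ and the out-degrees in $R$ are $(3,3,5)$ or $(2,5,5)$.

A vertex $u$ of in-degree at least $3$ has exponent at least $d^+(u)+4$. We therefore start from the corresponding \emph{base vector}
\[
[7,7,7,8],\quad[6,7,8,8],\quad[6,7,7,9]\quad\text{or}\quad[6,6,9,9].
\]
A \emph{bonus} is one unit by which an exponent exceeds its base value. It can come from a larger degree, an earlier nonadjacent in-neighbor, a sink, or a clause of size at most $1$. The table of excesses gives:
\begin{itemize}
\item[$(*)$] Three bonuses suffice. Two suffice unless the vector is $[6,7,7,11]$ or $[6,7,8,10]$. In the latter case $\alpha$ on any branch suffices.
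\end{itemize}
Recall that a vertex of degree $8$ forces nothing. When a set $C_h$ is an arc, we write it as $w\to w'$ and put $Z_h=C(w',h)$. Testing $h$ with $C_h$ makes $Z_h$ a clause in branch $h$.

\subsubsection*{Case 1: some $u\in R$ has in-degree 2}

Then $u$ has type $(2,2)$, the other in-neighbors $b,c$ have out-degree at least $3$, and the base vector is $[6,7,8,8]$ or $[6,6,9,9]$. Branch $u$ needs one extra deletion to reach its base exponent $6$. The clause $T=N^-(u)$ gives $\alpha$ on $v$.

\step{1.1: $T=\{b,s\}$.}
Since $\sigma(u)\ge0$, we have $d^+(s)=1$. So $s$ is a sink of $L(b)$, and $v$ forces $s$. These are two bonuses, and $d(b),d(v)\le7$. If $c\not\sim u$, put $u$ last and apply $(*)$. Otherwise $u\to c$, and $b\not\sim c$ because $b\to u$ is not redundant. In the order $b,u,c$, branch $c$ also deletes $b$ and $s$. We get $[5,8,9,10]<1$ or $[5,9,9,9]<1$.

\step{1.2: $u$ is adjacent to neither $b$ nor $c$.}
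Put $u$ last, with exponent $7$. There is a second bonus unless $b$ and $c$ have in-degree $3$ and, say, $b\to c$. Only $[7,7,8,8]$ then remains, and the clause $C_c$ gives $\alpha$ on $u$, which suffices.

\step{1.3: $u\to b$ and $u\not\sim c$.}
If $b\not\sim c$, use the order $b,c,u$. Branch $c$ also deletes $b$ and the sink $u$, so $(*)$ applies.

If $b\sim c$, use the order $c,u,b$. Now $u$ is a sink of $L(c)$, which is a bonus and shows $d(c)\le7$. We have $\alpha$ on $b$. There is a second bonus unless $b\to c$ and both have in-degree $3$. The vector is then $[6,8,8,8]$ or $[6,7,8,9]$, and $C_c$ is a clause in branch $u$. Since $\beta$ on $u$ would suffice, it is tight there, so $Z_c\subseteq T$. Testing $c$ with $C_c$ gives $\alpha$ on all four branches, which suffices.

\medskip
From now on all in-degrees in $R$ are at least $3$. Let $m$ be the number of nonadjacent pairs of vertices in $R$ plus $\sum_{u\in R}(d^-(u)-3)$. Every order has at least $m$ bonuses, and
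\begin{equation}\label{eq:count}
\sum_{u\in R}|C_u|=6+m.
\end{equation}
Ordering $R$ by nonincreasing out-degree keeps these bonuses off the $9$ of $[6,7,7,9]$. So $(*)$ settles $m\ge3$. It also settles $m=2$, where \eqref{eq:count} gives $\alpha$ on $v$, and $m=1$ if $v$ forces a vertex.

\subsubsection*{Case 2: $m=1$ and $v$ forces nothing}

The sets $C_u$ have sizes $2,2,3$. We can write $R=\{f,h,g\}$ with $f\to h$, $g\not\to h$ and $|C_h|=|C_g|=2$, in one of these ways:
\begin{itemize}
\item $f\to g$ and $h\not\sim g$, where we choose $d(g)\le d(h)$;
\item an induced path $f\to h\to g$;
\item a transitive triangle whose sink $g$ has in-degree $4$;
\item a directed triangle with a bonus on $f$, here because $d^-(f)=4$.
\end{itemize}
Use the order $f,h,g$. Then $C_h$ gives $\alpha$ on $g$ and $v$. By $(*)$ the out-degrees give no bonus.

\step{Step 1: $C_h\cap N(g)=\emptyset$.}
Otherwise $g$ has another bonus, and only $[6,7,7,11]$ remains. This vector arises only for the path, with $|X|=2$. As $\beta$ on $v$ would suffice, $C_h$ is tight in $L(v)$ and $Z_h\subseteq X$. Test $h$ with $C_h$ and $g$ with $\{h\}$. This keeps the bonuses and gives $\alpha$ on $h$ and $v$, which suffices.

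\step{Step 2: if $|X|\le3$, we have $\theta$ on $v$.}
Otherwise $C_g\cup C_h$ is a square of $L(v)$, and $Z_h\subseteq X$. If $|Z_h|=1$, testing $h$ gives a bonus on $h$. If $|Z_h|\ge2$, Lemma \ref{lem:attach}(ii) gives two more bonuses on $g$. Both suffice by $(*)$.

\step{Step 3: reordering.}
If $R$ is the path and $d(f)<d(g)$, use the order $h,g,f$ instead, and rename these vertices $f,h,g$. The new $C_h$ is again a clause of size $2$ in branches $g$ and $v$, and by $(*)$ it again misses $N(g)$. In all cases branch $v$ has a second clause of size $2$, disjoint from $C_h$. The vector is now different from $[6,7,7,10]$.

If $C_h$ is not tight in branch $g$, we have $\beta$ on $g$. If it is not tight in branch $v$, we have $\nu$ on $v$. If it is tight in both, then $Z_h\subseteq X\cap N(g)$.

\step{Step 4: $|X|\le3$.}
Branch $v$ has exponent $6$ or $7$, and $\theta$ on $v$ settles $[6,6,9,10]$. For the other vectors we need at most $345$. The first two alternatives of Step 3 save at least $364$ and $404$. In the third, $|Z_h|\le2$ because $g\to v$ is not redundant. Testing $h$ then saves at least $192.5+88.9+74.0>345$.

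\step{Step 5: $|X|\ge4$.}
Branch $v$ has exponent $8$, and $\alpha$ on $g$ and $v$ settles $[7,7,8,8]$. Otherwise $R$ has a vertex of out-degree $2$ without a bonus. As no arc is redundant, it is the middle vertex of the path. So the vector is $[6,8,8,8]$ and $g$ has type $(3,3)$.

The first two alternatives of Step 3 suffice. In the third, $|X\cap N(g)|\le2$, because $g$ is adjacent to $v$, to the middle vertex, and to at least two vertices of $C(g,v)$. Testing $h$ gives weight at most $\lambda^6+3\alpha\lambda^8=1$.

\subsubsection*{Case 3: $m=0$ and $R$ is a transitive triangle}

Let $f\to h\to g$ and $f\to g$, and use the order $f,h,g$. Then $d^+(f),d^+(h)\ge3$. The vertex $v$ forces the single vertex $s$ of $C_g$, which is a bonus. By $(*)$ there is no second bonus. So $C_h$ misses $N(g)$ and gives $\alpha$ on $g$. Likewise $N(s)\subseteq N(v)$, and $C_h$ misses $X$ and gives $\alpha$ on $v$. This settles $[7,7,8,8]$.

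If $d^+(g)=2$, then $\beta$ on $g$ would suffice. So $C_h$ is tight in branch $g$, and $Z_h\subseteq N^+(g)\setminus\{v\}$. Testing $h$ gives a second bonus.

Otherwise the vector is $[7,7,7,9]$. Let $z=v$ if $d^+(v)=2$, and $z=g$ if not. Then $z$ has exponent $7$, and $\beta$ on $z$ would suffice. So $Z_h\subseteq N^+(z)\setminus\{v\}$, a set of size $2$. Testing $h$ gives $\alpha$ on $h,g,v$, which suffices.

\subsubsection*{Case 4: $m=0$ and $R$ is a directed triangle}

Let $a\to b\to c\to a$. All three have out-degree at least $3$, as no arc is redundant. We use the order $a,b,c$, with $a$ of largest degree unless stated otherwise. The clauses $C_a$ and $C_b$ give $\alpha$ on $b$ and $c$.

Suppose $v$ forces some $s$. Barring a second bonus, the vector is $[7,7,8,8]$ or $[7,7,7,9]$, and $C_a\cap C_b=\emptyset$. One of these two clauses avoids $s$ and gives $\alpha$ on $v$, which suffices.

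Suppose next that a vertex $f\in R$ forces some vertex. Testing $f$ with $N^-(f)$ gives a bonus on $f$, and the proof of Case 2 for a directed triangle applies unchanged.

So no vertex of $N^-[v]$ forces anything. Then $C_a,C_b,C_c$ are disjoint subsets of $L(v)$, and Lemma \ref{lem:square} gives $\theta$ on $v$. This suffices if there is any bonus. Listing the exponent of $v$ last, we are left with
\[
[7,7,7;8],\quad[7,7,8;7],\quad[7,8,8;6],\quad[7,7,9;6].
\]
Call $u\in R$ \emph{critical} if it has type $(3,3)$ and $C_p$ is tight in $L(u)$, where $p$ is its predecessor in $R$.

\step{4.1: some vertex is critical.}
Rotate the names so that it is $b$. Then $Z_a\subseteq N(b)\setminus N[a]$, a set with at most one vertex outside $C_b$. So a vertex of $C_b$ attacks the head of $C_a$. If both vertices of $C_b$ do, that head is excluded in branch $v$, giving $\lambda^2\alpha$ on $v$, which suffices. Hence $|Z_a|=2$.

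Test $a$ with $C_a$. We get $\alpha$ on $a,b,c$, and $\alpha\nu$ on $v$ by Lemma \ref{lem:cross}. For the first three vectors this saves at least $673$, $726$ and $794$, which suffices.

For $[7,7,9;6]$, let $a$ again be the vertex of degree $8$. If only one of $b,c$ is critical, keep all branches plain. We have $\beta$ on the other one and save at least $864$. If both are critical, test $a$ as before. Now a vertex of $C_c$ attacks the head of $C_b$, so Lemma \ref{lem:cross} gives $\lambda$ on $v$ and we save at least $845$. Both suffice.

\step{4.2: no vertex is critical.}
We have $\beta$ on each of $b,c$ that has type $(3,3)$. For the first two vectors this saves at least $656$, which suffices. So let $|X|=2$. If one of the three clauses is not tight in $L(v)$, we have $\nu$ on $v$. The savings for the last two vectors are then at least $733$ and $892$, which suffices.

Otherwise $Z_a=Z_b=Z_c=X$, so $X$ has no neighbor in $R$. Test each $u\in R$ with $C_u$. Then $X$ is a clause in branches $a,b,c$, and the pairs $C_a$ and $C_b$ are not tight in branches $b$ and $c$. We get $\alpha$ on $a,v$ and $\nu$ on $b,c$. The savings are at least $822$ and $862$, which suffices.

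\subsection{In-degree at least 4}

If $d^-(v)\ge5$, then $\sigma(v)\ge\frac14+\frac56-1>0$. Let $v$ have in-degree $4$ and violate Lemma \ref{lem:three}. All its in-neighbors then have out-degree, and hence in-degree, at least $3$. With $v$ listed last, the base vectors and their excesses are
\[
[9,9,9,9;7]:474,\qquad[9,9,8,8;8]:783,\qquad[9,8,8,8;9]:783,\qquad[9,9,8,7;9]:861.
\]
Define $R$, $C_u$, $m$ and bonuses as before. Equation \eqref{eq:count} still holds. Any two bonuses save at least $590$.

\step{Case 1: $v$ forces a vertex.}
Then $d(v)\le7$, and the bonus on $v$ lowers the excess to at most $396$. Two further bonuses suffice, so $m\le1$.

If $m=0$, there are $h,h'\in R$ with $|C_h|=|C_{h'}|=1$ and $h\to h'$. Start the order with $h,h'$. Then $h'$ and its out-neighbor in $R$ each get a bonus.

If $m=1$, take $h$ with $|C_h|=1$, of in-degree $3$ if possible. If $d^-(h)=3$, put last the other vertex of $R$ that does not attack $h$; it gets a bonus from $C_h$. Otherwise the rest of $R$ is a directed triangle attacking $h$. With $h$ last, its bonus and $\alpha$ on $h$ save at least $460$.

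\step{Case 2: $v$ forces nothing.}
Then $m\ge2$ by \eqref{eq:count}, which settles the first vector. For the others, order $R$ by nonincreasing out-degree. At most one bonus falls on a base entry $9$. So three bonuses save at least $976$, which suffices, and two save at least $708$.

If there are only two, all sets $C_u$ have size $2$. The last in-neighbor $g$ then has an in-neighbor $h\in R$, and $C_h$ gives $\alpha$ on $g$ and $v$. The total saving is at least $844$. For the last vector $g$ has base exponent $7$, and the total is at least $889$ whether or not $g$ has a bonus. This completes the proof of Lemma \ref{lem:three}. \qed

\subsection{Regular components}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
\emph{Type $(2,2)$.}
By Lemma \ref{lem:tri} the component has no transitive triangle. If it has a triangle $a\to b\to v\to a$, then $b$ forces some $s$ via $a$, and $|N[b]\cup N[s]|\ge8$ by Lemma \ref{lem:basic}(iv). Branching at $v$, with $b$ first and tested with $\{a\}$, gives $[8,6,5]<1$.

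So there are no triangles. Branch at any vertex, testing each in-neighbor $u$ with $N^-(u)$. Every branch has a nonadjacent pair or a clause of size at most $1$. The weight is at most $\nu\,[5,6,5]<0.9991$.

\step{Type $(3,3)$.}
By Lemma \ref{lem:basic}(iii) no vertex forces anything. So each in-neighbor of $v$ has at most one in-neighbor in $N(v)$. Let $k(v)$ be the number of arcs inside $N^-(v)$. Their heads are distinct, and each head $h$ has $|C(h,v)|=2$.

If $k(v)=0$, we get $[7,8,9,7]<1$. So $k\ge1$ everywhere, and testing any $u$ with $N^-(u)$ gives a clause of size at most $2$. If $k(v)=1$, put first the isolated vertex of $N^-(v)$. We get $[7,8,8,7]$ with $\alpha$ on three branches, which suffices. So $k\ge2$ everywhere.

No $L(u)$ has a square $Q$ in this component. Otherwise eight arcs would go from $Q$ to $N(u)$, while $N^-(u)$ can receive at most $9-k(u)\le7$ of them. So some $q\in Q$ has a common out-neighbor $y$ with $u$. Branch at $y$ with $q$ before $u$. Branch $u$ deletes $N[u]$ and $Q$, giving $[7,7,7,11]<1$.

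If $k(v)=3$, then $N^-(v)$ is a directed triangle $a\to b\to c\to a$. The in-neighbor $c$ of $a$ lies in $N^+(b)$, so $a$ is not a head in $N^-(b)$, and $k(b)=2$. We may therefore choose $v$ with $k(v)=2$.

Name its in-neighbors $f,h,g$ so that $f\to h$ and $g$ is the other head. This order gives $[7,7,8,7]$. Test $f$ with $N^-(f)$ and $h$ with $C_h=N^-(h)\setminus\{f\}$. Since $k(h)\ge2$, the set $C_h$ contains a head of $N^-(h)$. Thus branches $f$ and $h$ have clauses of size $2$, and $C_h$ is a pair in branches $g$ and $v$. We get $\theta$ on $f,h,v$ and $\alpha$ on $g$. This saves at least $666$, which suffices.
\end{proof}

\end{document}
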